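# A short proof of the stability of the Spence–Abel equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartnick and Ott proved, using bounded and measurable cohomology of $\mathrm{PSL}_2(\mathbb R)$, that the functional equations of Rogers' dilogarithm are Hyers–Ulam stable. We give a short elementary proof: averaging the five-term relation against a suitable Cauchy distribution produces a contraction. The stability constants improve from $11$ and $6$ to $3/2$ and $1$.

## 1. The theorem

Put $\zeta=\zeta(2)=\pi^2/6$ and $P=\{(x,y):0<x<y<1\}$. For a function $f$ on $(0,1)$ and $(x,y)\in P$, let

$$
Df(x,y)=f(x)-f(y)-f\Big(\frac xy\Big)-f\Big(\frac{1-y}{1-x}\Big)+f\Big(\frac{x(1-y)}{y(1-x)}\Big). \tag{1}
$$

The set $P$ is exactly where all five arguments lie in $(0,1)$. Rogers' dilogarithm

$$
L_2(x)=-\frac12\int_0^x\Big(\frac{\log t}{1-t}+\frac{\log(1-t)}{t}\Big)\,dt
$$

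increases from $0$ to $\zeta$ on $(0,1)$. Its classical five-term and reflection identities [R] read

$$
DL_2=-\zeta,\qquad L_2(x)+L_2(1-x)=\zeta. \tag{2}
$$

**Theorem.** *Let $h:(0,1)\to\mathbb R$ be Lebesgue measurable, let $\epsilon\ge0$ and let $c\in\mathbb R$. Suppose that $|Dh|\le\epsilon$ on $P$ and $h(x)+h(1-x)=c$ on $(0,1)$. Then*

$$
|h(x)|\le\tfrac32\,\epsilon+|c|\qquad\text{for every }x\in(0,1).
$$

*If the hypotheses hold only almost everywhere, the conclusion holds almost everywhere.*

**Corollary (stability).** *Let $L:(0,1)\to\mathbb R$ be measurable, with $L(1-x)=C-L(x)$.*

*(a) If $|DL+\zeta|\le\epsilon$ on $P$, then $\sup_x|L(x)-L_2(x)|\le\frac32\epsilon+|C-\zeta|$.*

*(b) If $|DL|\le\epsilon$ on $P$, then $\sup_x|L(x)-L_2(1-x)|\le\frac32\epsilon+|C-\zeta|$.*

*Proof.* Since $D1=-1$, we have $D(\zeta-L_2)=0$ by (2). Apply the Theorem with $c=C-\zeta$, taking $h=L-L_2$ in (a) and $h=L-(\zeta-L_2)$ in (b). ∎

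### Previous results

The Corollary, with the bound $11\epsilon+6|C-\zeta|$, is the main theorem of Hartnick and Ott [HO, Theorem 1.1], once a slip in normalisation is corrected.

The arXiv text of [HO] states the five-term identity as $DL_2=0$. Accordingly it pairs the hypothesis of (b) with the function $L_2(x)$ of (a). Letting $x\to0$ in (1) shows that the correct constant is $-\zeta$, and $L=\zeta-L_2$ contradicts the literal statement for small $\epsilon$. One can correct either the equation or the function, and (a) and (b) are these two corrections. The estimate from which Hartnick and Ott deduce their theorem compares two arbitrary solutions and is unaffected by the slip. It is (7) below, again with better constants.

The proof in [HO] translates the problem into the cohomology of the action of $\mathrm{PSL}_2(\mathbb R)$ on the circle. It uses Pieters' spectral sequence computation of the measurable cohomology [Pie]. It then estimates the bounded primitives of $4$-cocycles that were constructed in [HO1] by solving partial differential equations. I know of no other proof of this stability estimate.

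There are several related results.

- For $\epsilon=0$, characterisations of $L_2$ under weak regularity assumptions are due to Burger and Monod [BM] and to Pirio [Pir].
- Bucher and Savini [BS, §6] show directly that a continuous $f$ with $f(1-x)=-f(x)$ and bounded $Df$ is bounded. This is a qualitative statement.
- Gu, Cheng and Qi [GCQ] prove $\|f\|_\infty\le7\|Df\|_\infty$ for a different five-term operator, which acts on alternating functions of two complex variables and is attached to $\mathrm{Sp}(4,\mathbb C)$.

### What is new

The new part is the contraction argument in Steps 2 and 3 below, together with the resulting constants. Averages against a fixed measure on the circle already occur in [HO1]. Here the measure depends on $x$, and is chosen so that the last four terms of (1) contribute the same small average. No cohomology, construction of primitives or prior uniqueness theorem is used. Besides (2) and basic measure theory, we need only Poisson's formula and uniqueness of Fourier transforms.

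Step 1 uses known ideas: a Steinhaus-type argument for local boundedness (see [J]) and Hyers' doubling argument [H]. Similar arguments appear in [BS] and [GCQ].

## 2. Proof of the Theorem

Let $\mathbb H$ be the upper half-plane. For non-real $w$, let $\mu_w$ be the Cauchy probability measure on $\mathbb R$,

$$
d\mu_w(t)=\frac{|\operatorname{Im}w|}{\pi\,|t-w|^2}\,dt .
$$

Note that $\mu_{\bar w}=\mu_w$. The following fact is classical (see [L]).

**Lemma.** *Let $\Phi$ be a rational function with real coefficients such that $\Phi$ or $-\Phi$ maps $\mathbb H$ into itself. Then for $w\in\mathbb H$ the image of $\mu_w$ under $\Phi$ is $\mu_{\Phi(w)}$.*

*Proof.* Negation carries $\mu_z$ to $\mu_{-z}$, so we may assume $\Phi(\mathbb H)\subset\mathbb H$. For $\lambda\ge0$, the functions $e^{i\lambda\Phi(z)}$ and $e^{i\lambda z}$ are bounded and holomorphic on $\mathbb H$. Poisson's formula gives

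$$
\int e^{i\lambda\Phi(t)}\,d\mu_w(t)=e^{i\lambda\Phi(w)}=\int e^{i\lambda t}\,d\mu_{\Phi(w)}(t).
$$

By conjugation, the two integrals also agree for $\lambda<0$. So the two measures have the same Fourier transform. ∎

### Step 0. Reduction to $c=0$

By (2), the function $\Lambda=1-L_2/\zeta$ satisfies $0<\Lambda<1$, $D\Lambda=0$ and $\Lambda(x)+\Lambda(1-x)=1$. Hence $f=h-c\Lambda$ satisfies

$$
|Df|\le\epsilon,\qquad f(1-x)=-f(x), \tag{3}
$$

and it suffices to prove $|f|\le\frac32\epsilon$.

The five arguments in (1) are submersions $P\to(0,1)$, so they pull null sets back to null sets. In the almost-everywhere case we may therefore set $f=0$ on the symmetric null set where the second identity in (3) fails. That identity then holds everywhere.

### Step 1. $f$ is essentially bounded

*On compact sets.* The measure $|E_N|$ of $E_N=\{|f|>N\}$ tends to $0$ as $N\to\infty$. Fix $x$ such that $|Df(x,y)|\le\epsilon$ for almost every $y\in(x,1)$. Almost every $x$ has this property.

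As functions of $y$, the last four arguments in (1) are monotone, with derivatives of absolute value

$$
1,\qquad \frac{x}{y^2},\qquad \frac1{1-x},\qquad \frac{x}{(1-x)y^2}.
$$

All of these are at least $x$. So the set of $y$ for which one of the four arguments lies in $E_N$ has measure at most $4|E_N|/x$. If $4|E_N|<x(1-x)$, some $y\in(x,1)$ avoids this set and satisfies $|Df(x,y)|\le\epsilon$. This gives $|f(x)|\le4N+\epsilon$. Thus $f$ is essentially bounded on compact subsets of $(0,1)$.

*Near the endpoints.* Let $\phi(a)=f(e^{-a})$, and let $m_n<\infty$ be the essential supremum of $|\phi|$ on $I_n=[2^{-n-1},2^{-n}]$. For $n\ge1$ and $a,b\in I_n$ we have $a+b\in I_{n-1}$ and

$$
Df(e^{-a-b},e^{-a})=\phi(a+b)-\phi(a)-\phi(b)-f(r)+f(e^{-b}r),\qquad r=\frac{1-e^{-a}}{1-e^{-a-b}}.
$$

Concavity of $1-e^{-t}$ gives

$$
r\ge\frac{a}{a+b}\ge\frac13,\qquad 1-r=e^{-a}\,\frac{1-e^{-b}}{1-e^{-a-b}}\ge\frac{e^{-a}}3 .
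$$

Since $e^{-a},e^{-b}>\frac12$, both $r$ and $e^{-b}r$ lie in $[\frac16,\frac56]$. With $A=\epsilon+2\|f\|_{L^\infty[1/6,\,5/6]}$ we obtain

$$
|\phi(a)+\phi(b)|\le m_{n-1}+A\qquad\text{for almost all }(a,b)\in I_n^2 .
$$

The essential supremum of the left side is $2m_n$. So $2m_n\le m_{n-1}+A$, and $m_n\le\max(m_0,A)$ by induction. Thus $f$ is essentially bounded on $[1/e,1)$, and by reflection on $(0,1)$. Put $M=\|f\|_\infty<\infty$.

### Step 2. A symmetric form of the five-term relation

The rational function

$$
B(t)=t-\frac12-\frac1t+\frac1{1-t}
$$

satisfies $B(1-t)=B(1/t)=-B(t)$. It has positive derivative on $\mathbb R\setminus\{0,1\}$ and maps $(0,1)$ diffeomorphically onto $\mathbb R$. By (3), we can write $f=g\circ B$ with $g:\mathbb R\to\mathbb R$ odd and $\|g\|_\infty=M$.

Use the formula $f=g\circ B$ to extend $f$ to $\mathbb R\setminus\{0,1\}$. Then

$$
f(1-t)=f(1/t)=-f(t). \tag{4}
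$$

Formula (1) now defines $Df(x,t)$ for all distinct $x,t\in\mathbb R\setminus\{0,1\}$. Exchanging $x$ and $t$ inverts the last three arguments, so $Df(t,x)=-Df(x,t)$.

Call $x\in(0,1)$ *good* if $|Df(x,t)|\le\epsilon$ for almost every $t\in(0,1)$. By this antisymmetry, every $x$ is good under the pointwise hypothesis. Under the almost-everywhere hypothesis, almost every $x$ is good, by Fubini's theorem.

Fix a good $x$, and consider the commuting involutions

$$
\sigma t=\frac xt,\qquad \tau t=1-\frac{1-x}{1-t}=\frac{t-x}{t-1}.
$$

The last two arguments of $Df(x,t)$ are

$$
\frac{1-t}{1-x}=\frac1{1-\tau t},\qquad \frac{x(1-t)}{t(1-x)}=\frac1{1-1/(\sigma\tau t)}.
$$

Therefore (4) gives

$$
Df(x,t)=f(x)-\big[f(t)+f(\sigma t)+f(\tau t)+f(\sigma\tau t)\big]. \tag{5}
$$

The right side is unchanged when $t$ is replaced by $\sigma t$ or $\tau t$. Moreover, $\sigma$ maps $(0,x)$ onto $(1,\infty)$, and $\tau$ maps $(x,1)$ onto $(-\infty,0)$. Hence $|Df(x,t)|\le\epsilon$ for almost every $t\in\mathbb R$.

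### Step 3. Averaging

Put $s=\sqrt{x(1-x)}$ and $w=x+is$. Geometrically, $w$ is the point where the diagonals of the ideal hyperbolic quadrilateral $0,x,1,\infty$ cross. From $|w|^2=x$ and $|1-w|^2=1-x$ we get

$$
\sigma w=\tau w=\bar w,\qquad
B(w)=w-\frac12-\frac{\bar w}{x}+\frac{1-\bar w}{1-x}=\alpha+i\beta,
$$

where $\alpha=x-\frac12$ and $\beta=s+\frac1s$.

The maps $-\sigma$, $-\tau$ and $B$ send $\mathbb H$ into itself, because $t$, $-1/t$ and $1/(1-t)$ do. By the Lemma, $\sigma$ and $\tau$ preserve $\mu_w$, and $B$ carries $\mu_w$ to $\mu_{\alpha+i\beta}$. Integrating (5) against $\mu_w$ therefore yields

$$
\Big|f(x)-4\int g\,d\mu_{\alpha+i\beta}\Big|\le\epsilon. \tag{6}
$$

Let $p$ be the density of $\mu_{i\beta}$. It is even and decreases on $(0,\infty)$, so $\|p'\|_1=2p(0)=2/(\pi\beta)$. Since $g$ is odd,

$$
\Big|\int g\,d\mu_{\alpha+i\beta}\Big|
=\Big|\int g(t)\big(p(t-\alpha)-p(t)\big)\,dt\Big|
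\le M\,|\alpha|\,\|p'\|_1=\frac{2M}{\pi}\cdot\frac{|\alpha|}{\beta}.
$$

Finally,

$$
\frac{|\alpha|}{\beta}\le|\alpha|\,s\le\frac{\alpha^2+s^2}{2}=\frac18 .
$$

So (6) gives

$$
|f(x)|\le\epsilon+\frac M\pi\le\epsilon+\frac M3\qquad\text{for every good }x.
$$

Taking the essential supremum and using $M<\infty$, we find $M\le\frac32\epsilon$. Substituting this back gives $|f(x)|\le\frac32\epsilon$ for every good $x$. This proves both the pointwise and the almost-everywhere statements. ∎

## 3. Complements

**The constants.** The example $h=c\Lambda$ has $Dh=0$ and $\sup|h|=|c|$. So the coefficient $1$ of $|c|$, and of $|C-\zeta|$ in the Corollary, is optimal. The example $h=\epsilon(2\Lambda-1)$ has $c=0$, $Dh=\epsilon$ and $\sup|h|=\epsilon$. So the optimal coefficient of $\epsilon$ lies between $1$ and the value $\pi/(\pi-1)<1.47$ given by Step 3. I have not determined it.

**The perturbed system.** Suppose that measurable functions $L$ and $\tilde L$ satisfy, almost everywhere,

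$$
DL=R,\quad L(x)+L(1-x)=C,\qquad D\tilde L=\tilde R,\quad \tilde L(x)+\tilde L(1-x)=\tilde C .
$$

The Theorem applied to $L-\tilde L$ gives

$$
\|L-\tilde L\|_\infty\le\tfrac32\,\|R-\tilde R\|_\infty+|C-\tilde C|. \tag{7}
$$

This is the continuity assertion of [HO, Theorem 1.2], with smaller constants and without assuming that $R$ and $\tilde R$ are bounded. Taking $(\tilde R,\tilde C)=(R,C)$ gives the uniqueness assertion of that theorem. Taking $\tilde L=0$ gives the nontrivial direction of its boundedness assertion: a measurable solution is essentially bounded whenever $R$ is. The existence and regularity assertions and the integral formulas of [HO] are not needed for stability, and are not reproved here.
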